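\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Double Wiring Diagrams and $k$-Positivity Tests: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real matrix is $k$-positive if its minors of orders $1,\ldots,k$ are all positive. Brosowsky, Chepuri, and Mason proved that growing a Young diagram box by box produces a sequence of mutations along which every seed gives a $k$-positivity test of size $n^2$. We give a short proof that does not start from any known positivity test. We read the rows of a minor at one place in a double wiring diagram and its columns at another, and induct on the distance between the two places.
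\end{abstract}
\maketitle

\section{Introduction}

A real matrix is \emph{$k$-positive} if its minors of orders $1,\ldots,k$ are all positive, and an $n$-positive $n\times n$ matrix is \emph{totally positive}. These properties can be verified on a small fraction of the minors. For total positivity, Fekete~\cite{Fekete} showed that the solid minors suffice, and Gasca and Pe\~na~\cite{GP} reduced the list to the $n^2$ initial minors. Fomin and Zelevinsky~\cite{FZ} then attached a test of size $n^2$ to every double wiring diagram. For $k$-positivity, it suffices to check the solid minors of order $k$ and the initial minors of smaller order. This \emph{$k$-initial minors test} is proved by Fallat, Johnson, and Sokal in Theorem~2.3 of~\cite{FJS}.

Brosowsky, Chepuri, and Mason~\cite{BCM} placed this last test in a large family. Their main result, Theorem~5.7 of~\cite{BCM}, turns each maximal chain of Young diagrams in an $(n-1)\times(n-1)$ square into a sequence of mutations along which every seed gives a $k$-positivity test of size $n^2$. Their proof, the only one we know of, computes the chamber minors of the two extreme diagrams, extends this to a formula for every Young diagram, and then carries the $k$-initial minors test along the sequence. Mutations below, in, and above track $k$ play different roles. The starting test is taken from~\cite{FJS}, where it is deduced from the theorems of Gasca--Pe\~na and Fekete.

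In this paper, we show that each diagram in the sequence gives a test without comparing it to any other diagram. A chamber minor takes its rows and columns from the same vertical cut of the diagram. If we allow two different cuts, we get exactly the solid minors. Lewis Carroll's identity expresses each of these, without subtraction, through minors whose cuts are closer together. A single induction therefore reaches all solid minors of order at most $k$, and Fekete's lemma, whose short proof we include, reaches the rest. We need no formula in terms of Young diagrams and no case analysis of mutations. The $k$-initial minors test and the Gasca--Pe\~na test are no longer inputs: for square matrices they come out as special cases.

Our ingredients are classical. Lewis Carroll's identity is used to transfer positivity in~\cite{FZ} (see Lemma~18 there) and in~\cite{BCM}. On solid minors it is the octahedron recurrence, and our induction can be viewed as solving that recurrence outward from a stepped surface of initial values, a setting studied by Di~Francesco (see Section~3 of~\cite{DF}). The order of the wires in the proof of Lemma~\ref{lem:intervals} is also observed in~\cite{BCM}. Our contribution is to index the solid minors by pairs of cuts, so that the diagram itself organizes the induction.

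Section~\ref{sec:bg} collects definitions and proves Fekete's lemma. Section~\ref{sec:cuts} contains the induction on pairs of cuts. In Section~\ref{sec:young} we deduce the theorem of Brosowsky, Chepuri, and Mason. Their question of which other double wiring diagrams lead to $k$-positivity tests is not addressed here.

\section{Background}
\label{sec:bg}

Fix $n\geq 2$ and $1\leq k\leq n$. We write $[i,j]=\{i,\ldots,j\}$, which is empty if $j<i$, and $[n]=[1,n]$. Let $X=(x_{ij})$ be an $n\times n$ matrix of indeterminates. Its minor with rows $I$ and columns $J$ is $|X_{I,J}|$, and the empty minor is $1$.

\begin{definition}
The minor $|X_{I,J}|$ is \emph{solid} if $I$ and $J$ are intervals, and \emph{initial} if in addition one of them contains $1$. A set of minors is a \emph{$k$-positivity test} if the real matrices on which they are all positive are exactly the $k$-positive matrices.
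\end{definition}

We use one determinantal identity, due to Desnanot and known as \emph{Lewis Carroll's identity} (see~\cite{FZ}). For a square matrix $A$, let subscripts denote deleted rows and superscripts denote deleted columns. If $u<u'$ and $v<v'$, then
\begin{equation}
\label{eq:LC}
|A_u^v|\,|A_{u'}^{v'}|=|A_u^{v'}|\,|A_{u'}^{v}|+|A|\,|A_{u,u'}^{v,v'}|.
\end{equation}

The following form of Fekete's lemma is Lemma~2.4 of~\cite{FJS}. We give the classical argument.

\begin{lemma}
\label{lem:fekete}
If all solid minors of order at most $k$ of a real matrix $M$ are positive, then $M$ is $k$-positive.
\end{lemma}

\begin{proof}
We show that $|M_{I,J}|>0$ by induction on the order $t\leq k$ and, for fixed $t$, on the width $(\max I-\min I)+(\max J-\min J)$. We may assume that the minor is not solid and, by transposing, that $J$ is not an interval. Let $a=\min J$ and $c=\max J$, and choose $b\notin J$ with $a<b<c$. Put $K=J\setminus\{a,c\}$ and $I'=I\setminus\{\max I\}$. We write $Kab$ for $K\cup\{a,b\}$, and so on.

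Form a square matrix $A$ by appending to $M_{I,Kabc}$ a bottom row whose only nonzero entry is $\pm1$ in column $b$, with the sign chosen so that $|A|=|M_{I,J}|$. Expansion along this row gives $|A_t^1|=|M_{I',Kc}|$ and $|A_t^{t+1}|=-|M_{I',Ka}|$. So~\eqref{eq:LC}, applied to the last two rows and the first and last columns of $A$, reads
\[
|M_{I,J}|\,|M_{I',Kb}|=|M_{I,Kab}|\,|M_{I',Kc}|+|M_{I,Kbc}|\,|M_{I',Ka}|.
\]
Each minor here other than $|M_{I,J}|$ has smaller order, or the same order and smaller width. These five minors are positive, and hence so is $|M_{I,J}|$.
\end{proof}

Next we recall double wiring diagrams~\cite{FZ}, with the conventions of~\cite{BCM}.

\begin{definition}
A \emph{double wiring diagram} has $n$ red and $n$ blue wires running from left to right on $n$ levels, with any two wires of the same color crossing exactly once. At the left end, from the bottom up, the red wires are labeled $n,\ldots,1$ and the blue wires are labeled $1,\ldots,n$. \emph{Track $t$} is the strip just above level $t$. We record the diagram as a word, writing $e_t$ for a red crossing in track $t$ and $f_t$ for a blue one. The crossings in a track divide it into \emph{chambers}. The \emph{chamber minor} of a chamber is $|X_{I,J}|$, where $I$ and $J$ are the labels of the red and blue wires below it.
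\end{definition}

A diagram determines a seed of the \emph{total positivity cluster algebra}. Its variables are the chamber minors, and its quiver is given by Definition~2.4.1 of~\cite{FWZ}. We need only one standard property of this construction (see Section~2.4 of~\cite{FWZ} and Lemma~18 of~\cite{FZ}). It is also background in~\cite{BCM}, and it plays no part in our positivity argument.

\begin{fact}
\label{fact:move}
Replace two adjacent letters $e_sf_t$ of a diagram by $f_te_s$. If $s\neq t$, the seed is unchanged. If $s=t$, the seed is mutated at the chamber between the two crossings.
\end{fact}

The remaining definitions are from~\cite{BCM}.

\begin{definition}
The \emph{$k$-seed} of a diagram is obtained from its seed by deleting the chambers above track $k$ and freezing their neighbors in the quiver. Its variables are thus the chamber minors in tracks $1,\ldots,k$. A \emph{test seed} is a $k$-seed together with extra \emph{test variables} that complete its variables to a $k$-positivity test of size $n^2$. A \emph{path} between two test seeds is a sequence of mutations in the total positivity cluster algebra, leading from one underlying seed to the other, such that the $k$-seed at every step can be completed to a test seed.
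\end{definition}

\begin{definition}
For $i,j\in[n-1]$, define the \emph{groupings}
\[
r_i=e_{n-i}\cdots e_2e_1,\qquad b_j=f_1f_2\cdots f_{n-j}.
\]
The diagram $r_{n-1}\cdots r_1b_1\cdots b_{n-1}$ is called \emph{lexicographically minimal}, and $b_1\cdots b_{n-1}r_{n-1}\cdots r_1$ is called \emph{lexicographically maximal}.
\end{definition}

\section{\texorpdfstring{$k$}{k}-Positivity Tests from Shuffles}
\label{sec:cuts}

The groupings are broken up in the course of a path, so we allow this from the start.

\begin{definition}
A \emph{shuffle} is a word $w$ whose red letters spell $r_{n-1}\cdots r_1$ and whose blue letters spell $b_1\cdots b_{n-1}$. For $0\leq p\leq n(n-1)$, \emph{cut $p$} is a vertical line drawn after the first $p$ letters of $w$. Let $R_t(p)$ and $B_t(p)$ be the sets of labels of the lowest $t$ red wires and the lowest $t$ blue wires at this cut.
\end{definition}

Note that $R_t$ changes only at a letter $e_t$, and $B_t$ changes only at a letter $f_t$.

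\begin{lemma}
\label{lem:intervals}
Read a shuffle from left to right.
\begin{enumerate}
\item The letter $e_t$ of $r_i$ changes $R_t$ from $[i+1,i+t]$ to $[i,i+t-1]$. On both sides of this letter, $R_{t+1}=[i,i+t]$ and $R_{t-1}=[i+1,i+t-1]$.
\item The letter $f_t$ of $b_j$ changes $B_t$ from $[j,j+t-1]$ to $[j+1,j+t]$. On both sides of this letter, $B_{t+1}=[j,j+t]$ and $B_{t-1}=[j+1,j+t-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The grouping $r_i$ takes the red wire on level $n-i+1$ to the bottom. So, inductively, the red wires just before $r_i$ are $i+1,\ldots,n,i,i-1,\ldots,1$ from the bottom up. Likewise, $b_j$ takes the bottom blue wire to level $n-j+1$, and the blue wires just before $b_j$ are $j,\ldots,n,j-1,\ldots,1$. Hence the letter $e_t$ of $r_i$ moves wire $i$ down past wire $i+t$, with the wires $[i+1,i+t-1]$ below the crossing. The letter $f_t$ of $b_j$ moves wire $j$ up past wire $j+t$, with the wires $[j+1,j+t-1]$ below the crossing.
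\end{proof}

The letter $e_t$ occurs in $r_{n-t},\ldots,r_1$, and $f_t$ occurs in $b_1,\ldots,b_{n-t}$. So the values of $R_t$ are exactly the $t$-element intervals in $[n]$, and the same holds for $B_t$. For any two cuts $p$ and $q$, put
\[
\Delta_t(p,q)=|X_{R_t(p),B_t(q)}|.
\]
Then \emph{the $\Delta_t(p,q)$ are exactly the solid minors of order $t$, and the $\Delta_t(p,p)$ are exactly the chamber minors in track $t$.}

\begin{proposition}
\label{prop:test}
For any shuffle $w$, the set $T_k(w)$ consisting of the chamber minors in tracks $1,\ldots,k$ and all solid minors of order $k$ is a $k$-positivity test of size $n^2$.
\end{proposition}

\begin{proof}
Track $t$ has $2(n-t)$ crossings, so it has $2(n-t)+1$ chambers. Their minors are distinct, since each crossing in the track increases $\min B_t-\min R_t$. The chamber minors in track $k$ are among the $(n-k+1)^2$ solid minors of order $k$. Thus
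\[
|T_k(w)|=(n-k+1)^2+\sum_{t=1}^{k-1}\big(2(n-t)+1\big)=n^2.
\]

Every $k$-positive matrix passes the test. Conversely, evaluate all minors at a matrix $M$ that passes it. By Lemma~\ref{lem:fekete}, it suffices to show that $\Delta_t(p,q)>0$ for all cuts $p,q$ and all $0\leq t\leq k$. We induct on $|p-q|$. There is nothing to prove if $p=q$, if $t=0$, or if $t=k$.

Otherwise, let $p'$ be the cut one step from $p$ toward $q$, and let $q'$ be the cut one step from $q$ toward $p$. If $R_t(p')=R_t(p)$ or $B_t(q')=B_t(q)$, then $\Delta_t(p,q)$ equals $\Delta_t(p',q)$ or $\Delta_t(p,q')$, and we are done by induction. So suppose the first step passes the letter $e_t$ of some $r_i$, and the second passes the letter $f_t$ of some $b_j$. These are different letters, so $|p-q|\geq2$ and $|p'-q'|=|p-q|-2$.

Let $A=M_{[i,i+t],[j,j+t]}$. By Lemma~\ref{lem:intervals}, the two steps shift both the row interval and the column interval by $-1$ if $p<q$, and both by $+1$ if $p>q$. In either case, $\Delta_t(p,q)$ and $\Delta_t(p',q')$ are the top-left and bottom-right $t\times t$ minors of $A$, in some order. So~\eqref{eq:LC}, applied to the first and last rows and columns of $A$, reads
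\begin{equation}
\label{eq:cuts}
\Delta_t(p,q)\,\Delta_t(p',q')=\Delta_t(p',q)\,\Delta_t(p,q')+\Delta_{t+1}(p',q')\,\Delta_{t-1}(p',q').
\end{equation}
Each minor here other than $\Delta_t(p,q)$ has order at most $k$ and a closer pair of cuts. These five minors are positive by induction, and hence so is $\Delta_t(p,q)$.
\end{proof}

\begin{example}
Let $n=3$, $k=2$, and $w=e_1e_2f_1e_1f_2f_1$. The labels at the seven cuts are as follows.
\[
\begin{array}{c|ccccccc}
p & 0&1&2&3&4&5&6\\ \hline
R_2(p) & 23&23&12&12&12&12&12\\
B_2(p) & 12&12&12&12&12&23&23\\ \hline
R_1(p) & 3&2&2&2&1&1&1\\
B_1(p) & 1&1&1&2&2&2&3
\end{array}
\]
The test consists of $x_{31},x_{21},x_{22},x_{12},x_{13}$ and the four solid minors of order $2$. The induction reaches $x_{11}=\Delta_1(4,2)$ first, then $x_{32}=\Delta_1(0,3)$ and $x_{23}=\Delta_1(3,6)$, and finally $x_{33}=\Delta_1(0,6)$. In the last step, \eqref{eq:cuts} is $x_{33}x_{22}=x_{23}x_{32}+|X_{[2,3],[2,3]}|$.
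\end{example}

\begin{remark}
In the lexicographically minimal diagram, $R_t$ runs through all its values while $B_t=[t]$, and then $B_t$ runs through all its values while $R_t=[t]$. The chamber minors are therefore the initial minors. In this case Proposition~\ref{prop:test} is the $k$-initial minors test for square matrices, and for $k=n$ it is the test of Gasca and Pe\~na.
\end{remark}

\section{Young Diagrams and Paths}
\label{sec:young}

It remains to check that the mutations specified in~\cite{BCM} pass only through shuffles.

\begin{definition}
Let $Y$ be a Young diagram with row lengths $n-1\geq\ell_1\geq\cdots\geq\ell_{n-1}\geq0$. The diagram $D(Y)$ is the shuffle in which every grouping is kept intact and exactly $\ell_i$ blue groupings precede $r_i$.
\end{definition}

The empty Young diagram gives the lexicographically minimal diagram, and the full square gives the lexicographically maximal one. Their $k$-seeds, completed by the missing solid minors of order $k$, are the \emph{lexicographically minimal} and \emph{maximal test seeds}.

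\begin{theorem}[Theorem~5.7 of~\cite{BCM}]
\label{thm:main}
Let $\emptyset=Y_0\subset Y_1\subset\cdots\subset Y_{(n-1)^2}$ be Young diagrams that grow one box at a time to the $(n-1)\times(n-1)$ square. Adding the box in row $i$ and column $j$ swaps the adjacent groupings $r_i$ and $b_j$. For each box in turn, mutate at the chambers between these two groupings, in tracks $1,2,\ldots,\min(n-i,n-j)$ in this order. These mutations form a path from the lexicographically minimal test seed to the lexicographically maximal test seed. At every step of the path, the chamber minors in tracks $1,\ldots,k$ and the remaining solid minors of order $k$ form a $k$-positivity test of size $n^2$.
\end{theorem}

\begin{proof}
The grouping $r_i$ lies to the right of $b_j$ in $D(Y)$ exactly when $(i,j)$ is a box of $Y$. Adding the box $(i,j)$ therefore reverses the relative order of this pair of groupings and of no other pair. So the two are adjacent, and the factor $r_ib_j$ is replaced by $b_jr_i$.

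Carry out this replacement by moving $f_1$ to the left through $r_i$ one letter at a time, then $f_2$, and so on up to $f_{n-j}$. By Fact~\ref{fact:move}, moving $f_t$ changes the seed only when it passes $e_t$. This happens once if $t\leq n-i$ and not at all otherwise, and the change is the mutation at the chamber of track $t$ between the two groupings. We thus obtain the mutations in the statement, in the stated order, and they lead from the seed of $D(Y_0)$ to the seed of $D(Y_{(n-1)^2})$.

Two letters of the same color are never exchanged, so every word $w$ that occurs is a shuffle. By Proposition~\ref{prop:test}, $T_k(w)$ is a $k$-positivity test of size $n^2$, and it contains the variables of the $k$-seed of $w$. Hence the mutations form a path, with the tests claimed.
\end{proof}

\begin{remark}
The effect of each mutation can be read from Lemma~\ref{lem:intervals}, although the proof did not need it. For the box $(i,j)$, the mutation in track $t$ replaces $|X_{[i,i+t-1],[j,j+t-1]}|$ by $|X_{[i+1,i+t],[j+1,j+t]}|$. If $t<k$, one minor of the test changes. If $t\geq k$, the test stays the same. For $t=k$, a variable of the $k$-seed trades places with a test variable, and these steps are the \emph{bridges} of~\cite{BCM}.
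\end{remark}

\end{document}
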